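\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ran}{Ran}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\bE}{\mathbf E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\Hm}{H_{\mathrm m}}

\title{Absence of Superconductivity in Thin Films at Positive Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

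\begin{document}

\begin{abstract}
Kosterlitz and Thouless argued in 1973 that their low-temperature phase cannot occur in a superconducting film, because a vortex has finite energy once the surrounding magnetic field is taken into account. We prove this for arbitrary quantum lattice matter. In a film of finite thickness coupled to the quantized electromagnetic field, the superfluid stiffness vanishes at every positive temperature. When the static field has a positive distribution, for instance when it is treated classically, we show further that the diamagnetic susceptibility is bounded and that dressed pair correlations decay exponentially, uniformly in the matter Hamiltonian. As an application, we prove that the Casimir pressure between two plates of lattice scalar electrodynamics is $-\zeta(3)T/(8\pi d^3)+O(d^{-4})$ at all couplings. This is half of the ideal-mirror value, even for plates deep in the Higgs regime.
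\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A film of charged matter at inverse temperature $\beta$, in equilibrium with the magnetic field of three-dimensional space, has the formal partition function
\begin{equation}\label{eq:formal}
Z=\int\exp\Bigl(-\frac{\beta}{2g^2}\int_{\R^3}|\curl A|^2\Bigr)\Tr e^{-\beta \Hm(A)}\,\mathcal DA .
\end{equation}
Here $g$ is the unit of charge, and the matter Hamiltonian $\Hm(A)$ involves $A$ only inside the film. The London approximation replaces $\Hm$ by $\frac{\rho}{2}\int_{\R^2}|\nabla\theta-A|^2$, with a real-valued phase $\theta$. It predicts a positive superfluid stiffness, complete reflection of static magnetic fields of long wavelength, and algebraic decay of pair correlations.

This approximation omits vortices. Pearl \cite{Pea64} found that a vortex in a film has finite energy. Kosterlitz and Thouless \cite{KT73} concluded that the ordered phase which they had discovered for neutral superfluids does not exist in a superconductor. Their reasoning is widely accepted, but we know of no proof, even for the XY model. For a microscopic Hamiltonian there is no phase variable with which to define a vortex, the vortex interaction is not summable, and the path integral of fermions is not a positive measure.

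We work on the lattice $\Z^3$. A film of thickness $h$ is a finite set $\Lambda\subset\Z^2\times\{1,\dots,h\}$, and its edges are those with both ends in $\Lambda$. The matter has a finite-dimensional Hilbert space $\mathcal H$ and commuting charge operators $n_x$, $x\in\Lambda$, with integer spectrum. We assume only that $\Hm(A)$ is a continuous self-adjoint function of the link variables $e^{iA_e}$ of the film, and that
\begin{equation}\label{eq:covariance}
\Hm(A+\nabla\theta)=e^{i\theta(n)}\Hm(A)e^{-i\theta(n)},\qquad \theta(n):=\sum_{x\in\Lambda}\theta_xn_x .
\end{equation}
This covers Hubbard models with any number of bands, at any filling, with disorder, applied fields, Coulomb repulsion and pair hopping of any range and strength.

To quantize the field, take a finite box containing $\Lambda$. Let $\mathcal T$ be the space of real $1$-forms on the box that are orthogonal to all gradients. The Coulomb-gauge Hamiltonian on $L^2(\mathcal T)\otimes\mathcal H$ is
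\begin{equation}\label{eq:H}
H=-\frac{g^2}{2}\Delta_{\mathcal T}+\frac1{2g^2}\|\curl A\|^2+\Hm(A).
\end{equation}
Fix a layer $z_0\in\{1,\dots,h\}$ and label its horizontal plaquettes by $p\in\Z^2$. For $u\colon\Z^2\to\R$ supported on plaquettes of the box, put
\[
\Phi(u):=\sum_pu_p\curl A(p,z_0),\qquad
\chi(u):=\beta^{-1}\partial_s^2\log\Tr e^{-\beta(H-s\Phi(u))}\Big|_{s=0}.
\]
Thus $\chi(u)$ is the static response of the flux to the external current $\nabla^\perp u$. A London film satisfies $\chi(u)\le\rho^{-1}\|\nabla u\|^2$ for all $u$ supported in it. We therefore define the \emph{superfluid stiffness} of a set $D$ of plaquettes as the best constant in this inequality:
\[
\rho_s(D):=\inf\bigl\{\|\nabla u\|^2/\chi(u):\ u\neq0,\ \operatorname{supp}u\subset D\bigr\}.
\]
We write $b:=\beta/g^2$.

\begin{theorem}[Vanishing stiffness]\label{thm:stiffness}
For every film, matter Hamiltonian, box and $u$,
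\begin{equation}\label{eq:stiffness}
\chi(u)\ge 2\beta e^{-4\pi^2b(h+1)}\|u\|_\infty^2-\frac{\beta^2g^2}{12}\|\nabla u\|^2 .
\end{equation}
In particular, there are $C$ and $R_0$, depending only on $\beta,g,h$, such that $\rho_s(D)\le C/\log R$ whenever $D$ contains a disc of radius $R\ge R_0$.
\end{theorem}

\subsection{The marginal of the static field}

Much more can be said when the static field has a positive distribution. Let $\gamma$ be the Maxwell measure on $\Z^3$ in Coulomb gauge. It is the centered Gaussian measure on $1$-forms with covariance $b^{-1}P_{\mathrm T}(-\Delta)^{-1}$, where $P_{\mathrm T}$ is the transverse projection. A \emph{weight} is a bounded, measurable, gauge-invariant function $w\ge0$ of the link variables of the film, with $\int w\,d\gamma>0$. We write $\langle\cdot\rangle$ for the probability measure proportional to $w\,d\gamma$.

The main example is $w=\Tr e^{-\beta\Hm(A)}$, with $\Hm$ arbitrary as above. This is the lattice form of \eqref{eq:formal}. A second example is Euclidean lattice QED with $N$ time slices and quantized photons, when the film carries scalar fields or an even number of degenerate Wilson fermions. Integrating out the matter, $A_0$ and the non-static modes leaves a weight, with $b=N/g^2$.

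For finitely supported $f\colon\Z^2\to\R$, let $\alpha_f$ be a planar $1$-form with curl $f$, repeated in every layer. The free energy in the applied flux $f$, in units of the temperature, is
\[
\mathcal F(f):=-\log\int w(A+\alpha_f)\,\gamma(dA).
\]
Let $x,y\in\Lambda$ lie in the same layer. A \emph{correlator of charge} $q\ge1$, with $q$ an integer, is a bounded measurable function $O$ of the link variables of the film such that $O(A+\nabla\theta)=e^{iq(\theta_y-\theta_x)}O(A)$. For instance, the Gibbs expectation of $c^*_{x\uparrow}c^*_{x\downarrow}c_{y\downarrow}c_{y\uparrow}$ under $\Hm(A)$ has $q=2$ and $|O|\le1$. Let $\eta_{xy}=\nabla\varphi$ be the square-summable planar Coulomb field in that layer, with $-\Delta\varphi=\delta_y-\delta_x$. The dressed correlator $Oe^{-iqA(\eta_{xy})}$ is gauge invariant. In the London model its mean decays only as a power of $|x-y|$.

\begin{theorem}[No Meissner effect and no quasi-long-range order]\label{thm:static}
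There are $C,c>0$, depending only on $b$ and $h$, such that the following hold for every film and every weight.
\begin{enumerate}
\item[\textup{(i)}] For all $f$ and all $s\in\R$,
\[
\partial_s^2\mathcal F(sf)\le C\|f\|^2 .
\]
\item[\textup{(ii)}] For every correlator $O$ of charge $q$,
\[
\bigl|\bigl\langle O\,e^{-iqA(\eta_{xy})}\bigr\rangle\bigr|\le Ce^{-c|x-y|}\langle|O|\rangle .
\]
\end{enumerate}
\end{theorem}

Expelling a flux pattern of wavelength $R$ costs an amount of order $R\|f\|^2$. Hence (i) says that the diamagnetic reflection coefficient of any film is $O(1/R)$.

\subsection{The thermal Casimir force}\label{sec:introcasimir}

Two ideal mirrors at temperature $T$ and large distance $d$ attract with pressure $-\zeta(3)T/(4\pi d^3)$. Half of this comes from static electric fields and half from static magnetic fields. Whether real plates retain the magnetic half is the subject of the Drude--plasma controversy. We decide the question for plates of interacting scalar matter.

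Let $\T=\Z_N\times\Z_L^2$. The first coordinate is Euclidean time, so $T=1/N$. The plates are the subsets $\T\times\{1-h,\dots,0\}$ and $\T\times\{d,\dots,d+h-1\}$ of $\T\times\Z$. Their \emph{faces} are the layers $z=0$ and $z=d$. They carry a complex scalar field with partition function
\begin{equation}\label{eq:higgs}
w(A)=\int\exp\Bigl(\sum_{e=(v,v')}\kappa_e\operatorname{Re}\bigl(\bar\phi_{v'}e^{iA_e}\phi_v\bigr)-\sum_v\bigl(\lambda_v|\phi_v|^4+r_v|\phi_v|^2\bigr)\Bigr)d\phi ,
\end{equation}
where the sums run over the edges and sites inside the plates. The parameters move with the plates and need not be translation invariant. We assume that, for some $M$,
\begin{equation}\label{eq:parameters}
0\le\kappa_e\le M,\quad M^{-1}\le\lambda_v\le M,\quad|r_v|\le M,\quad
\kappa_e\ge M^{-1}\text{ on the time-like edges of the faces}.
\end{equation}
Let $Z_L(d)$ be the average of $w$ over the non-compact Maxwell field on $\T\times\Z$, with action $\frac1{2g^2}\|\curl A\|^2$ and uniformly distributed flat part. The precise definition is in Section~\ref{sec:plates}. The pressure is
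\[
P_L(d):=\frac{1}{NL^2}\log\frac{Z_L(d+1)}{Z_L(d)} .
\]

\begin{theorem}[Casimir pressure]\label{thm:casimir}
There is $C=C(N,g,h,M)$ such that, for all integers $d\ge1$ and $L\ge(d+1)^2$,
\[
\Bigl|P_L(d)+\frac{\zeta(3)\,T}{8\pi d^3}\Bigr|\le\frac{C}{d^4}.
\]
\end{theorem}

No parameter is assumed small. The theorem applies to clean and disordered plates, and to plates whose material would be superconducting in bulk.

\subsection{Main difficulties and proof strategy}
\mbox{}

\textbf{Estimates for a single film.}
We never locate the vortices of a configuration. Instead we add one, by translating the gauge field. The translation is chosen to be pure gauge modulo $2\pi$ on the film, so the matter does not register it. It spreads out above and below the film, so its Maxwell energy is finite. A single such translation changes the Gibbs state by a bounded relative entropy, and this gives Theorem~\ref{thm:stiffness}.

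For Theorem~\ref{thm:static} we integrate out the matter and translate at many plaquettes. The resulting densities have exactly computable correlations, governed by a kernel $Q_{pp'}\asymp(1+|p-p'|)^{-1}$. Although $Q$ is not summable, $\sinh Q-Q$ is, and this yields (i). For (ii) we select about $|x-y|$ plaquettes on which $Q$ is a bounded operator, and show that each of them decorrelates the phase by a fixed amount.

\textbf{Estimates for two plates.}
The force depends on the fluctuations of the currents through both upper and lower bounds. A positive expansion of \eqref{eq:higgs} gives Gaussian domination, which places the normalized fluctuation of each mode in $[0,1]$. Inserting vortices shows that it is close to $0$ for static magnetic modes. Inserting charges shows that it is close to $1$ for static electric modes.

A vortex in only one of two plates has logarithmically divergent energy, because its flux must spread through the gap. We therefore insert vortex pairs whose length is adapted to the wavelength of the mode.

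\subsection{Relation to earlier work}

Hohenberg \cite{Hoh67} excluded long-range order in two dimensions. The method of McBryan and Spencer \cite{MS77} gives power-law upper bounds, which were extended to Hubbard models in \cite{KT92,BFU17}. Without the electromagnetic field, power laws do occur \cite{FS81}. The model-independent upper bounds on the stiffness in \cite{HVR19} are finite but not zero. Tada and Koma \cite{TK16} deduce exponential decay of gauge-fixed pair amplitudes in three dimensions from fluctuations of the gauge field. That effect is present in a bulk superconductor as well and gives no information on the stiffness. The planar dressing in Theorem~\ref{thm:static} removes it. Finite thickness matters, since the bulk Abelian Higgs model has an ordered phase \cite{KK86}. For the energetics of a single vortex in a large film, see \cite{Pea64,XH26}.

The Drude--plasma question goes back to \cite{BS00} and is still debated \cite{KKM26}. Buenzli and Martin \cite{BM08} obtained the value in Theorem~\ref{thm:casimir} for normal conductors, using screening sum rules and a Mayer graph analysis whose convergence is not established. See also \cite{JS05}. For superconductors, macroscopic theory retains the magnetic half \cite{Bim08}. We are not aware of an earlier non-perturbative treatment of such plates.

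Several of our tools are known. The comparison of two opposite perturbations by relative entropy follows Fr\"ohlich and Pfister \cite{FP81}, and the use of test functions with vanishing variance resembles the rigidity argument of Ghosh and Peres \cite{GP17}. Lemma~\ref{lem:insertion} is a variance bound of Chapman--Robbins type \cite{CR51}. Related Schwarz inequalities for Coulomb gases appear in \cite{FM84}, and lower bounds on vortex fluctuations in \cite{GS20}. The decomposition into product measures in Lemma~\ref{lem:shifts} is that of Bauerschmidt and Bodineau \cite{BB19}. The positive expansion and Gaussian domination in Section~\ref{sec:plates} come from \cite{BFS79,CC24}. The version averaged over flat connections is used by He \cite[Appendix~D]{He26}.

\subsection{Discussion and future directions}

Our constants are exponentially large in the vortex energy divided by the temperature. The results therefore do not conflict with Kosterlitz--Thouless behaviour in samples smaller than the Pearl length \cite{BMO79}, and they do not predict the outcome of Casimir experiments at micron distances.

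All statements are at fixed lattice spacing. We do not prove that the free energy is analytic, which cannot hold for arbitrary matter. For quantized photons coupled to fermions at finite density we obtain Theorem~\ref{thm:stiffness}, but not the sharper Theorem~\ref{thm:static}. Theorem~\ref{thm:casimir} uses bosonic, charge-symmetric matter. Extending these two theorems to the missing cases, and treating electrons in the continuum, remain open.

\section{Preliminaries}

\subsection{Notation}

Norms without a subscript are $\ell^2$ norms, and Hermitian forms are antilinear in the first argument. For a symmetric matrix $Q$ we write $Q(t)=\sum\bar t_iQ_{ij}t_j$. For an indexed family $(Y_i)$ we write $Y(t)=\sum t_iY_i$. Implicit constants depend only on $b,h$ in Sections 2 and 3, and only on $N,g,h,M$ afterwards.

For a momentum $\xi$ with components in $(-\pi,\pi]$, put $\omega_\mu(\xi)=1-e^{-i\xi_\mu}$, and define $m=m(\xi)\ge0$ by
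\[
2\sinh(m/2)=|\omega|,\qquad\text{so that}\qquad|\omega|^2=e^m(1-e^{-m})^2 .
\]
Then $m\asymp|\xi|$ and $m=|\xi|+O(|\xi|^3)$. After a Fourier transform in the directions orthogonal to $z$, the Green function of $-\Delta$ is
\begin{equation}\label{eq:green}
\frac{e^{-m|z|}}{2\sinh m}.
\end{equation}
Let $G$ be the Green function of $-\Delta$ on $\Z^3$. Let $\mathfrak a$ be the potential kernel of $\Z^2$, normalized by $\Delta\mathfrak a=\delta_0$. We use the following standard facts \cite[Theorems~4.3.1 and~4.4.4]{LL10}:
\begin{equation}\label{eq:asymptotics}
0<G(x)\lesssim\frac1{1+|x|},\qquad\mathfrak a(p)=\frac{\log|p|}{2\pi}+\text{const}+O(|p|^{-2}).
\end{equation}
We also use Watson's value $G(0)=0.2527\ldots$ and the identity $G(0,0,1)=G(0)-\frac16$.

\subsection{Lattice Pearl vortices}

Regard $\mathfrak a(\cdot-p)$ as a function of plaquettes, and let $v_p$ be its rotated gradient. This is a planar $1$-form with curl $\delta_p$ and divergence zero, and $|\hat v_p(k)|=|\omega(k)|^{-1}$. Define a $1$-form $a_p$ on $\Z^3$ with no vertical component by
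\[
\hat a_p(k,z):=2\pi\,\hat v_p(k)\,e^{-m(k)\dist(z,[1,h])}.
\]

\begin{lemma}\label{lem:pearl}
The form $a_p$ is divergence-free and has the following properties.
\begin{enumerate}
\item[\textup{(i)}] On the slab $\Z^2\times\{1,\dots,h\}$ there is a real function $\theta_p$ such that $a_p-\nabla\theta_p$ takes values in $2\pi\Z$. The horizontal flux of $a_p$ in each layer of the slab is $2\pi\delta_p$.
\item[\textup{(ii)}] We have
\[
\langle\curl a_p,\curl a_{p'}\rangle=4\pi^2\bigl(h\delta_{pp'}+2G(p-p',0)+2G(p-p',1)\bigr).
\]
In particular, $\|\curl a_p\|^2\le4\pi^2(h+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The divergence vanishes layer by layer. In the slab, $a_p$ equals $2\pi v_p$ in each layer, so all its plaquette sums lie in $2\pi\Z$. The slab is simply connected, which gives (i).

For (ii), the horizontal plaquettes contribute the symbol $4\pi^2\bigl(h+2/(e^{2m}-1)\bigr)$. The vertical plaquettes contribute
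\[
\frac{8\pi^2(1-e^{-m})^2}{|\omega|^2(1-e^{-2m})}=\frac{8\pi^2e^m}{e^{2m}-1}.
\]
The sum is
\[
4\pi^2\Bigl(h+\frac2{e^m-1}\Bigr)=4\pi^2\Bigl(h+2\,\frac{1+e^{-m}}{2\sinh m}\Bigr),
\]
and we conclude by \eqref{eq:green}.
\end{proof}

Thus $a_p$ is a Cameron--Martin vector of $\gamma$. The Gram matrix $Q_{pp'}=b\langle\curl a_p,\curl a_{p'}\rangle$ is positive definite, and
\begin{equation}\label{eq:Qdecay}
0\le Q_{pp'}\lesssim(1+|p-p'|)^{-1}.
\end{equation}

\subsection{Insertion inequalities}

\begin{lemma}\label{lem:insertion}
Let $I$ be a finite set and $Q$ a real symmetric $I\times I$ matrix. Let $Y_i,S_i^\pm$ be real square-integrable random variables with
\[
\E S_i^\pm=1,\qquad\E[Y_jS_i^\pm]=\E Y_j\pm Q_{ij}.
\]
Put $S_i=\frac12(S_i^+-S_i^-)$ and $B=\max_i\sum_j|\E[S_iS_j]-Q_{ij}|$. Then
\[
\Var Y(t)\ge Q(t)-B\|t\|^2,\qquad t\in\C^I .
\]
\end{lemma}

\begin{proof}
We have $\E S_i=0$ and $\operatorname{Cov}(Y_j,S_i)=Q_{ij}$. Hence
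\[
0\le\Var\bigl(Y(t)-S(t)\bigr)=\Var Y(t)-2Q(t)+\E|S(t)|^2 .
\]
By Schur's test, the last term is at most $Q(t)+B\|t\|^2$.
\end{proof}

\begin{lemma}\label{lem:shifts}
Let $(a_i)_{i\in I}$ be finitely many Cameron--Martin vectors of a centered Gaussian measure $\gamma$. Let $Q$ be their Gram matrix and $Y_i$ the associated Gaussian variables. Let $w\ge0$ be bounded, with $\int w\,d\gamma>0$ and $w(A+a_i)=w(A)$ for all $i$. The following hold under the measure $\langle\cdot\rangle\propto w\,d\gamma$.
\begin{enumerate}
\item[\textup{(i)}] We have $\Var Y(t)\ge Q(t)-B\|t\|^2$, where $B=\max_i\sum_j|\sinh Q_{ij}-Q_{ij}|$.
\item[\textup{(ii)}] Suppose that $0<Q\le K$ as a quadratic form. Let $F$ be bounded, with $F(A+a_i)=e^{\mathrm if_i}F(A)$ for real numbers $f_i$. Then
\[
|\langle F\rangle|\le\exp\Bigl(-c_K\sum_i\dist(f_i,2\pi\Z)^2\Bigr)\langle|F|\rangle ,
\]
where $c_K>0$ depends only on $K$.
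\end{enumerate}
\end{lemma}

\begin{proof}
For $n\in\Z^I$, the Cameron--Martin formula and the invariance of $w$ give
\begin{equation}\label{eq:CM}
\bigl\langle\Psi(A)\,e^{Y(n)-Q(n)/2}\bigr\rangle=\bigl\langle\Psi(A+a(n))\bigr\rangle .
\end{equation}
Also $Y_j(A+a_i)=Y_j(A)+Q_{ij}$.

(i) Take $S_i^\pm=e^{\pm Y_i-Q_{ii}/2}$. By \eqref{eq:CM}, the hypotheses of Lemma~\ref{lem:insertion} hold, and $\langle S_i^\varsigma S_j^\tau\rangle=e^{\varsigma\tau Q_{ij}}$ for all signs $\varsigma,\tau$. Therefore $\langle S_iS_j\rangle=\sinh Q_{ij}$.

(ii) Let $\Theta=\sum_ne^{Y(n)-Q(n)/2}$. Then $\Theta(A+a(n))=\Theta(A)e^{Y(n)+Q(n)/2}$. Apply \eqref{eq:CM} to $\Psi=F/\Theta$ and sum over $n$. Using the symmetry $n\mapsto-n$ in $\Theta$, we obtain
\[
\langle F\rangle=\langle F\,\Xi\rangle,\qquad
\Xi:=\frac{\sum_ne^{\mathrm if\cdot n}\,e^{-Y(n)-Q(n)/2}}{\sum_ne^{-Y(n)-Q(n)/2}} .
\]
Let $\zeta$ be an independent centered Gaussian vector with covariance $K-Q$. Then
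\[
e^{-Q(n)/2}=\E\,e^{\zeta\cdot n-K\|n\|^2/2}.
\]
For each fixed $A$, the function $\Xi$ is thus the characteristic function of a mixture of product measures. Each factor is a law on $\Z$ proportional to $e^{-K(j-s)^2/2}$, for some $s\in\R$.

Such a law gives mass at least $c=c(K)>0$ to each of $\lfloor s\rfloor$ and $\lfloor s\rfloor+1$. Its characteristic function at $f_i$ therefore has modulus at most
\[
1-c\bigl(2-|1+e^{\mathrm if_i}|\bigr)\le\exp\bigl(-c_K\dist(f_i,2\pi\Z)^2\bigr).
\]
Multiplying over $i$ bounds $|\Xi|$ uniformly in $A$.
\end{proof}

\section{Estimates for a single film}

\subsection{The superfluid stiffness}

\begin{proof}[Proof of Theorem~\ref{thm:stiffness}]
The curl is injective on $\mathcal T$ and $\Hm$ is bounded. So $H$ is a bounded perturbation of a non-degenerate harmonic oscillator. Let $\varrho$ be its Gibbs state, and let $\sigma^2$ be the variance of $\Phi(u)$ in $\varrho$. Choose $p$ with $|u_p|=\|u\|_\infty>0$.

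\smallskip\noindent\textit{Step 1: Insertion of one vortex.}
Write the restriction of $a_p$ to the box as $a+\nabla\psi$ with $a\in\mathcal T$, and put $\theta=\theta_p-\psi$. By Lemma~\ref{lem:pearl}, $a\equiv\nabla\theta$ modulo $2\pi$ on the film. Define a unitary operator by
\[
(V\Psi)(A):=e^{i\theta(n)}\Psi(A-a).
\]
It commutes with $\Delta_{\mathcal T}$, and by \eqref{eq:covariance} it commutes with $\Hm(A)$. Consequently,
\[
V^*HV+VHV^*-2H=g^{-2}\|\curl a\|^2,\qquad V^*\Phi(u)V=\Phi(u)+2\pi u_p .
\]
The states $\varrho_+=V\varrho V^*$ and $\varrho_-=V^*\varrho V$ have the same entropy as $\varrho$. Their relative entropies therefore satisfy
\[
S(\varrho_+\|\varrho)+S(\varrho_-\|\varrho)=\beta\Tr\bigl((\varrho_++\varrho_--2\varrho)H\bigr)=b\|\curl a\|^2\le4\pi^2b(h+1).
\]
One of the two states, which we call $\varrho'$, has $S(\varrho'\|\varrho)\le K:=2\pi^2b(h+1)$.

\smallskip\noindent\textit{Step 2: The variance of the flux.}
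Let $\Omega$ be the spectral projection onto $|\Phi(u)-\Tr\varrho\Phi(u)|\ge\pi|u_p|$, and put $\epsilon=\sigma^2/(\pi u_p)^2$. Chebyshev's inequality gives $\Tr\varrho\Omega\le\epsilon$. The law of $\Phi(u)$ in $\varrho'$ is its law in $\varrho$ translated by $\pm2\pi u_p$. Hence $\Tr\varrho'\Omega\ge1-\epsilon$.

Relative entropy does not increase under the measurement of $\Omega$ \cite{Lin75}. If $\epsilon\le\frac12$, this gives
\[
K\ge\tfrac12\log(1/\epsilon)-\log2 .
\]
In either case $\epsilon\ge\frac14e^{-2K}$, and so
\begin{equation}\label{eq:variance}
\sigma^2\ge2e^{-4\pi^2b(h+1)}\|u\|_\infty^2 .
\end{equation}

\smallskip\noindent\textit{Step 3: From the variance to the response.}
We use the inequality of Harris \cite{Har67}, whose proof is short. Let $E_j$ be the eigenvalues of $H$, let $\pi_j$ be their Gibbs probabilities, and put $X=\Phi(u)-\Tr\varrho\Phi(u)$. Then
\[
\sigma^2=\sum_{j,k}|X_{jk}|^2\,\frac{\pi_j+\pi_k}2,\qquad
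\frac{\chi(u)}\beta=\sum_{j,k}|X_{jk}|^2\,\frac{\pi_j-\pi_k}{\beta(E_k-E_j)},
\]
where the last fraction means $\pi_j$ if $E_j=E_k$. Apply $s\coth s\le1+s^2/3$ with $s=\beta(E_k-E_j)/2$. This yields
\[
\sigma^2\le\frac{\chi(u)}\beta+\frac\beta{12}\sum_{j,k}|X_{jk}|^2(\pi_j-\pi_k)(E_k-E_j)=\frac{\chi(u)}\beta+\frac\beta{12}\Tr\varrho\,[X,[H,X]].
\]
Now $\Phi(u)=\langle\nabla^\perp u,A\rangle$ with $\nabla^\perp u\in\mathcal T$. The double commutator is therefore the constant $g^2\|\nabla u\|^2$. Together with \eqref{eq:variance}, this proves \eqref{eq:stiffness}.

Finally, let $u$ equal $1$ within distance $\sqrt R$ of the center of the disc, vanish beyond distance $R$, and be affine in the logarithm of the distance in between. Then $\|\nabla u\|^2\le C/\log R$. For large $R$, \eqref{eq:stiffness} bounds $\chi(u)$ below by a positive constant, and the bound on $\rho_s(D)$ follows.
\end{proof}

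\subsection{The diamagnetic response}

\begin{proof}[Proof of Theorem~\ref{thm:static}\textup{(i)}]
The function $w(\cdot+s\alpha_f)$ is again a weight, so it suffices to consider $s=0$. Put $t=f/(2\pi)$. On the film, $\alpha_f$ and $a(t)=\sum_pt_pa_p$ differ by a gradient. The Cameron--Martin formula gives
\[
e^{-\mathcal F(sf)}=\int w\,e^{sY(t)-s^2Q(t)/2}\,d\gamma,\qquad\text{hence}\qquad\partial_s^2\mathcal F(sf)\big|_{s=0}=Q(t)-\Var Y(t).
\]
By Lemma~\ref{lem:pearl}(i), $w$ is invariant under each $a_p$. Lemma~\ref{lem:shifts}(i) and \eqref{eq:Qdecay} bound the right-hand side by
\[
\|t\|^2\sum_{p\in\Z^2}(\sinh Q_{0p}-Q_{0p})\lesssim\|f\|^2\sum_{p\in\Z^2}(1+|p|)^{-3}\lesssim\|f\|^2 .\qedhere
\]
\end{proof}

\subsection{The pair correlation}

\begin{proof}[Proof of Theorem~\ref{thm:static}\textup{(ii)}]
Write $\eta=\eta_{xy}$ and $R=|x-y|$. We may assume that $R$ is larger than an absolute constant.

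The function $\hat\eta$ is bounded and $1/\sinh m$ is integrable in the plane. So $A(\eta)$ is well defined as an $L^2(\gamma)$ limit of finite sums. The pairing $\langle a_p,\eta\rangle$ converges absolutely by \eqref{eq:asymptotics}. It vanishes, since $\hat v_p$ is transverse and $\hat\eta$ is longitudinal. Therefore $F=Oe^{-iqA(\eta)}$ satisfies
\[
F(A+a_p)=e^{if_p}F(A),\qquad f_p:=q\bigl(\theta_p(y)-\theta_p(x)\bigr).
\]

Let $U$ be a disc of radius $R$ whose center lies on the perpendicular bisector of the segment $[x,y]$, at distance $10qR$ from it. For $p\in U$, the segment subtends an angle $\vartheta_p$ with $c_0\le q\vartheta_p\le\frac19$, where $c_0>0$ is absolute.

By \eqref{eq:asymptotics}, on an edge at distance $r$ from $p$, the form $2\pi v_p$ equals the increment of the polar angle around $p$, up to an error $O(r^{-2})$. Sum this along a lattice path of length at most $2R$ which follows the segment. We find
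\[
f_p\equiv\pm q\vartheta_p+O(R^{-1})\pmod{2\pi}.
\]
Hence $\dist(f_p,2\pi\Z)\ge c_0/2$ for all $p\in U$.

Let $\ell=\lceil\sqrt R\rceil$ and $I=U\cap\ell\Z^2$. Then $|I|\gtrsim R$. By \eqref{eq:Qdecay}, for $p\in I$,
\[
\sum_{p'\in I}Q_{pp'}\lesssim1+\sum_{\substack{n\in\Z^2\\0<|n|\le2R/\ell}}\frac1{\ell|n|}\lesssim1+\frac R{\ell^2}\lesssim1 .
\]
So $Q\le K$ on $I$, with $K$ depending only on $b$ and $h$. Lemma~\ref{lem:shifts}(ii) gives $|\langle F\rangle|\le e^{-cR}\langle|O|\rangle$.
\end{proof}

\section{The two-plate model and its current representation}\label{sec:plates}

We label the edges of $\T\times\Z$ by their initial site and their direction $\mu\in\{0,1,2,3\}$. Loops and parallel edges are retained when $N\le2$. Let $\cV$ be the space of real divergence-free $1$-forms $J=J^1+J^2$ on the edges of the two plates such that $\sum_vJ_\mu(v)=0$ for $\mu=0,1,2$. Each $J^i$ is divergence-free on its own. Translating the second plate identifies the spaces $\cV$ for different $d$.

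The Maxwell field is the centered Gaussian linear functional $A$ on $\cV$ with covariance
\[
\cE_d(J)=g^2\langle J,(-\Delta)^{-1}J\rangle .
\]
Let $\bar w$ be the average of \eqref{eq:higgs} over the addition of a constant in $[0,2\pi)$ to each of $A_0,A_1,A_2$. It is unchanged by adding gradients or such constants, so it is a function on $\cV^*$. We define $Z_L(d):=\E\,\bar w(A)$.

\subsection{Reduction to the faces}

Let $\hat J(\xi,z)$ be the unitary Fourier transform in $\T$, and write $J_\parallel=(J_0,J_1,J_2)$. Current conservation reads
\begin{equation}\label{eq:conservation}
\omega\cdot\hat J_\parallel(\xi,z)+\hat J_3(\xi,z)-\hat J_3(\xi,z-1)=0,
\end{equation}
where $\omega\cdot v=\sum_{\mu=0}^2\omega_\mu v_\mu$. Let $\Pi(\xi)$ be the orthogonal projection of $\C^3$ onto $\{v:\omega\cdot v=0\}$. With $z_1=0$ and $z_2=d$, put
\[
j^i(\xi)=\sum_ze^{-m|z-z_i|}\hat J^i_\parallel(\xi,z),\qquad\sigma^i=\Pi j^i,\qquad\sigma^\pm=\frac{\sigma^1\pm\sigma^2}{\sqrt2}.
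\]
Note that $\sigma^+(0)=0$. Let $\cS^iJ$ be the conserved current on the $i$-th face with Fourier transform $\sigma^i$, and let $\cS J=\cS^1J+\cS^2J\in\cV$.

\begin{lemma}\label{lem:faces}
For real or complex $J$,
\begin{equation}\label{eq:faces}
\cE_d(J)=\mathcal I(J-\cS J)+\sum_{\xi}\sum_\pm c^\pm_d(\xi)\,|\sigma^\pm(\xi)|^2 .
\end{equation}
The form $\mathcal I$ does not depend on $d$ and satisfies $\mathcal I(J-\cS J)\ge\frac{g^2}{16}\|J-\cS J\|^2$. The coefficients are
\[
c_d^\pm(\xi)=g^2\,\frac{1\pm e^{-md}}{2\sinh m}\quad(\xi\neq0),\qquad c_d^-(0)=\frac{g^2d}2,
\]
and the term with $\sigma^+(0)$ is omitted.
\end{lemma}

\begin{proof}
Let $\xi\ne0$. Consider conserved currents $J^1$ in $\{z\le0\}$ and $J^2$ in $\{z\ge d\}$, where for the moment $d=0$ is allowed. Put
\[
j_3^i=\sum_ze^{-m|z+1/2-z_i|}\hat J^i_3(\xi,z).
\]
Multiply \eqref{eq:conservation} by $e^{mz}$ for $J^1$, and by $e^{-m(z-d)}$ for $J^2$, and sum over $z$. This gives
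\[
|\omega|\,j_3^1=\omega\cdot j^1,\qquad|\omega|\,j_3^2=-\omega\cdot j^2 .
\]
Therefore $\overline{j^1_3}\,j^2_3=-\langle j^1,(1-\Pi)j^2\rangle$. By \eqref{eq:green}, the mutual energy of the two currents at momentum $\xi$ is
\begin{equation}\label{eq:mutual}
\frac{g^2e^{-md}}{2\sinh m}\Bigl(\langle j^1,j^2\rangle+\overline{j^1_3}\,j^2_3\Bigr)=\frac{g^2e^{-md}}{2\sinh m}\langle\sigma^1,\sigma^2\rangle .
\end{equation}
The current $J^1-\cS^1J$ has $\sigma^1=0$. By the case $d=0$, it is orthogonal at momentum $\xi$ to every conserved current in $\{z\ge0\}$.

At $\xi=0$ we have $\hat J_3=0$, and the Green kernel on sequences of sum zero is $-|z-z'|/2$. Two such sequences supported on opposite half-lines are orthogonal. Hence $J^1-\cS^1J$ is orthogonal to the remaining part of $J$ at $\xi=0$ as well. The same argument applies to the second plate, and so
\[
\cE_d(J)=\cE_d(J^1-\cS^1J)+\cE_d(J^2-\cS^2J)+\cE_d(\cS J).
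\]
The first two terms define $\mathcal I$. They are independent of $d$, and the lower bound follows from $-\Delta\le16$. The third term is evaluated by \eqref{eq:green} for $\xi\neq0$. At $\xi=0$ it equals $g^2d\,|\sigma^1(0)|^2$.
\end{proof}

We use \eqref{eq:faces} to define $\cE_d$, and with it $Z_L(d)$, for all real $d\ge1$. The form is positive definite and invariant under translations of $\T$. We identify a spatial momentum $k$ with the static momentum $\xi=(0,k)$. Then
\begin{equation}\label{eq:cbounds}
1/c_d^-(k)\lesssim|k|+d^{-1},\qquad\qquad c^-_d(k)\le c_d^+(k)\lesssim|k|^{-1}\quad(k\ne0).
\end{equation}
The subscript $d$ is usually dropped below.

\subsection{Positive expansion and Gaussian domination}

Expand the hopping terms of \eqref{eq:higgs}. Let $n_e^+$ count the factors $\bar\phi_{v'}e^{iA_e}\phi_v$, and let $n_e^-$ count their conjugates. Put $J=n^+-n^-$, and let $k_v$ be the total power of $\phi_v$. Integration over the phases of $\phi$ and over the flat part of $A$ forces $J\in\cV$. Hence
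\begin{equation}\label{eq:expansion}
\bar w(A)=\sum_{n:\,J\in\cV}\mu(n)e^{iA(J)},\qquad
\mu(n)=\prod_e\frac{(\kappa_e/2)^{n_e^++n_e^-}}{n_e^+!\,n_e^-!}\prod_vM_v(k_v),
\end{equation}
where $M_v(k)=\int_\C|\phi|^{2k}e^{-\lambda_v|\phi|^4-r_v|\phi|^2}d\phi$. The series converges absolutely, as $\sum_n\mu(n)\le w(0)$. Therefore
\[
Z_L(d)=\sum_n\mu(n)e^{-\cE_d(J)/2}.
\]
Let $\bE$ be the probability measure on $n$ proportional to this summand. Let $\langle\cdot\rangle$ be the Maxwell measure reweighted by $\bar w\ge0$.

\begin{lemma}\label{lem:domination}
For every $K$ in the complexification of $\cV$,
\begin{equation}\label{eq:duality}
\bE|\cE(K,J)|^2=\cE(K)-\langle|A(K)|^2\rangle .
\end{equation}
In particular, if a linear functional $\ell$ satisfies $|\ell(J)|^2\le C\,\cE(J)$ for all complex $J$, then $\bE|\ell(J)|^2\le C$.
\end{lemma}

\begin{proof}
For real $K$, completing the square gives
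\begin{equation}\label{eq:square}
e^{-\cE(J)/2+\cE(K,J)}=e^{\cE(K)/2}\,\E\,e^{iA(J)-iA(K)} .
\end{equation}
Summing against $\mu$, we obtain $\bE e^{\cE(K,J)}=e^{\cE(K)/2}\langle e^{-iA(K)}\rangle$. Both measures are even. Comparing second-order terms in $K$ gives \eqref{eq:duality} for real $K$. For complex $K$, add the identities for its real and imaginary parts. Finally, a functional $\ell$ as in the statement equals $\cE(K,\cdot)$ for some $K$ with $\cE(K)\le C$.
\end{proof}

For each $\xi$, choose an orthonormal basis of polarizations $\varepsilon$ in $\Ran\Pi(\xi)$. For static $k\ne0$ we take the electric and magnetic polarizations
\[
\varepsilon_{\mathrm E}=(1,0,0),\qquad\varepsilon_{\mathrm M}=(0,-\omega_2,\omega_1)/|\omega| .
\]
Define
\[
X^\pm_\varepsilon(\xi):=c^\pm(\xi)\,\bE|\langle\varepsilon,\sigma^\pm(\xi)\rangle|^2 .
\]
Lemmas~\ref{lem:faces} and~\ref{lem:domination} give
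\begin{equation}\label{eq:force}
0\le X_\varepsilon^\pm(\xi)\le1,\qquad-\partial_d\log Z_L(d)=\frac12\sum_{\xi,\varepsilon,\pm}\bigl(\partial_d\log c_d^\pm(\xi)\bigr)X_\varepsilon^\pm(\xi).
\end{equation}

\subsection{Periodic kernels}

Let $Q$ be a translation-invariant matrix on $\Z_L^2$ with eigenvalues $\hat Q(k')\ge0$. Its unit eigenvectors are $t^{k'}_x=L^{-1}e^{ik'\cdot x}$. Fourier inversion and the Hausdorff--Young inequality give
\begin{equation}\label{eq:HY}
\max_y|Q_{0y}|\le L^{-2}\sum_{k'}\hat Q(k'),\qquad\sum_y|Q_{0y}|^3\le\Bigl(L^{-2}\sum_{k'}\hat Q(k')^{3/2}\Bigr)^2 .
\end{equation}
In the next two sections we fix $k\neq0$. After exchanging the axes if necessary, we may assume $|k_1|\ge|k_2|$. Put $R=\lfloor\pi/|k_1|\rfloor$. Then
\begin{equation}\label{eq:R}
1\le R\le L/2,\qquad R\asymp|k|^{-1},\qquad|1-e^{ik_1R}|\ge\sqrt2 .
\end{equation}

\section{Estimates of the magnetic modes}

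\begin{proposition}\label{prop:magnetic}
If $d\ge1$ and $|k|\ge d^{-2}$, then $X^\pm_{\mathrm M}(k)\lesssim|k|+d^{-1}$.
\end{proposition}

\begin{proof}
Fix a plate $i$, and put $U(k')=\sum_z\hat J^i_\parallel(k',z)$ for static momenta $k'$.

\smallskip\noindent\textit{Step 1: The total current.}
Summing \eqref{eq:conservation} over $z$ shows that $U\in\Ran\Pi$. Hence
\[
U-\sigma^i=\Pi\sum_{z\ne z_i}\bigl(1-e^{-m|z-z_i|}\bigr)\hat J^i_\parallel(k',z).
\]
Away from the faces, $J$ coincides with $J-\cS J$. Lemma~\ref{lem:faces} and \eqref{eq:cbounds} therefore give
\begin{equation}\label{eq:U}
|U(k')-\sigma^i(k')|^2\lesssim|k'|^2\,\cE(J),\qquad|U(k')|^2\lesssim(|k'|+d^{-1})\,\cE(J).
\end{equation}

\smallskip\noindent\textit{Step 2: Vortex pairs.}
For $x\in\Z_L^2$, define a $1$-form $\alpha_x$ on plate $i$ as follows. It equals $2\pi$ on the edges of direction $2$ at the spatial positions $x+se_1$, $0\le s<R$, at all times and in all layers. It vanishes on all other edges. By \eqref{eq:expansion}, $\bar w(A+\alpha_x)=\bar w(A)$.

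Define $K_x\in\cV$ by $\cE(K_x,J)=\alpha_x(J)$. The translation by $\alpha_x$ has Cameron--Martin variable $A(K_x)$ and Gram matrix $Q_{xy}=\cE(K_x,K_y)$. Moreover,
\begin{equation}\label{eq:pair}
\cE\bigl(K(t^{k'}),J\bigr)=2\pi\sqrt N\,\Bigl(\sum_{s=0}^{R-1}e^{ik_1's}\Bigr)U_2(k').
\end{equation}
For $k'\ne0$ we have $|U_2|=|\langle\varepsilon_{\mathrm M},U\rangle|\,|\omega_1|/|\omega|$. The modulus of \eqref{eq:pair} is then
\begin{equation}\label{eq:pairmodulus}
2\pi\sqrt N\,\frac{|1-e^{ik_1'R}|}{|\omega(k')|}\,|\langle\varepsilon_{\mathrm M},U(k')\rangle| .
\end{equation}
The eigenvalue $\hat Q(k')$ is the squared norm of the functional \eqref{eq:pair} with respect to $\cE$. By \eqref{eq:U}, for all $k'$ including $k'=0$,
\[
\hat Q(k')\lesssim\min(R^2,|k'|^{-2})\,(|k'|+d^{-1}).
\]
Since $R\le L$, comparison of sums with integrals gives
\[
L^{-2}\sum_{k'}\hat Q(k')\lesssim1+\frac{\log(2+R)}d,\qquad L^{-2}\sum_{k'}\hat Q(k')^{3/2}\lesssim1+\frac R{d^{3/2}} .
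\]
The first quantity is bounded, because $R\lesssim d^2$. By \eqref{eq:HY},
\[
B:=\sum_y|\sinh Q_{0y}-Q_{0y}|\lesssim\sum_y|Q_{0y}|^3\lesssim1+R^2d^{-3}.
\]

\smallskip\noindent\textit{Step 3: Conclusion.}
Lemma~\ref{lem:shifts}(i) and \eqref{eq:duality} give
\[
\bE|\cE(K(t^k),J)|^2=\hat Q(k)-\langle|A(K(t^k))|^2\rangle\le B .
\]
By \eqref{eq:pairmodulus} and \eqref{eq:R},
\[
\bE|\langle\varepsilon_{\mathrm M},U(k)\rangle|^2\lesssim|k|^2B\lesssim|k|^2+d^{-3}.
\]
The first bound in \eqref{eq:U} and Lemma~\ref{lem:domination} give $\bE|U(k)-\sigma^i(k)|^2\lesssim|k|^2$. These estimates hold for both plates. Using \eqref{eq:cbounds} and $|k|\ge d^{-2}$, we conclude that
\[
X^\pm_{\mathrm M}(k)\lesssim|k|^{-1}(|k|^2+d^{-3})\le|k|+d^{-1}.\qedhere
\]
\end{proof}

\section{Estimates of the electric modes}

\begin{proposition}\label{prop:electric}
If $d\ge1$ and $k\ne0$, then $1-X^\pm_{\mathrm E}(k)\lesssim|k|+d^{-1}$.
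\end{proposition}

\begin{proof}
Let $\ell^i_x$ be the unit current around the time circle at position $x\in\Z_L^2$ of the $i$-th face. Fix the sign $\pm$, and put
\[
K_x=(\ell^1_x-\ell^1_{x+Re_1})\pm(\ell^2_x-\ell^2_{x+Re_1})\in\cV,\qquad Y_x=\cE(K_x,J),\qquad Q_{xy}=\cE(K_x,K_y).
\]

\smallskip\noindent\textit{Step 1: The kernel.}
The current $K(t^{k'})$ lives on the faces. Its only non-zero mode is
\[
\sigma^\pm(k')=\sqrt{2N}\,(1-e^{-ik_1'R})\,\varepsilon_{\mathrm E}.
\]
By \eqref{eq:faces}, we have $\hat Q(0)=0$ and
\begin{equation}\label{eq:electrickernel}
\hat Q(k')=2N|1-e^{ik_1'R}|^2c^\pm(k')\lesssim|k'|^{-1},\qquad\bE|Y(t^k)|^2=\hat Q(k)X^\pm_{\mathrm E}(k).
\end{equation}
By \eqref{eq:HY}, it follows that $\max_y|Q_{0y}|\lesssim1$ and $\sum_y|\sinh Q_{0y}-Q_{0y}|\lesssim1$.

\smallskip\noindent\textit{Step 2: Insertion of charges.}
For a sign $\varsigma$, let $n_x^\varsigma$ be the configuration with one unit on each of the $4N$ edges of $K_x$, oriented so that its current is $\varsigma K_x$. By \eqref{eq:parameters}, $\mu(n)>0$ implies $\mu(n+n_x^\varsigma)>0$. Define
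\[
S_x^\varsigma(n):=\mathbf 1_{\{n\ge n_x^\varsigma\}}\,\frac{\mu(n-n_x^\varsigma)}{\mu(n)}\,e^{\varsigma Y_x-Q_{xx}/2}.
\]
This is the ratio of the probabilities of $n-n_x^\varsigma$ and $n$. Hence
\begin{equation}\label{eq:chargeshift}
\bE[\Psi(n)S_x^\varsigma]=\bE[\Psi(n+n_x^\varsigma)].
\end{equation}
In particular, $\bE S_x^\varsigma=1$ and $\bE[Y_yS_x^\varsigma]=\bE Y_y+\varsigma Q_{xy}$.

Suppose that $y\notin\{x,x\pm Re_1\}$. Then the loops of $K_x$ and $K_y$ share no site. By the product form of $\mu$, adding $n_y^\tau$ changes neither the indicator nor the ratio in $S_x^\varsigma$. So \eqref{eq:chargeshift} gives $\bE[S_x^\varsigma S_y^\tau]=e^{\varsigma\tau Q_{xy}}$. With $S_x=\frac12(S_x^+-S_x^-)$, we obtain
\begin{equation}\label{eq:offdiagonal}
\bE[S_xS_y]=\sinh Q_{xy}.
\end{equation}

\smallskip\noindent\textit{Step 3: The remaining terms.}
We claim that $\bE(S_x^\varsigma)^2\lesssim1$. By \eqref{eq:chargeshift},
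\[
\bE(S_x^\varsigma)^2=e^{Q_{xx}/2}\,\bE\Bigl[\frac{\mu(n)}{\mu(n+n_x^\varsigma)}\,e^{\varsigma Y_x}\Bigr].
\]
The sequence $M_v$ is log-convex, so $M_v(j)/M_v(j+1)\le M_v(0)/M_v(1)\lesssim1$. By \eqref{eq:parameters}, the ratio of weights is therefore at most $C\prod_e(1+n_e)$. The product runs over the $4N$ edges of $K_x$, and $n_e$ denotes whichever of $n_e^\pm$ is increased.

In the expansion \eqref{eq:expansion}, a factor $n_e$ corresponds to inserting $\frac12\kappa_e\bar\phi_{v'}e^{iA_e}\phi_v$, or its conjugate, in the integral \eqref{eq:higgs}. Use \eqref{eq:square} with $K=\varsigma K_x$ and take absolute values. This gives
\[
\bE\Bigl[e^{\varsigma Y_x}\prod_e(1+n_e)\Bigr]\le e^{Q_{xx}/2}\sup_A\E_A\Bigl[\prod_{e=(v,v')}\bigl(1+M|\phi_v||\phi_{v'}|\bigr)\Bigr],
\]
where $\E_A$ is the probability measure on $\phi$ defined by \eqref{eq:higgs}. The right-hand side is bounded, by H\"older's inequality and Lemma~\ref{lem:moments}. This proves the claim.

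\smallskip\noindent\textit{Step 4: Conclusion.}
For each $x$, at most three values of $y$ are not covered by \eqref{eq:offdiagonal}. For these, Step 3 and the Cauchy--Schwarz inequality bound $\bE[S_xS_y]$. Thus Lemma~\ref{lem:insertion} applies with $B\lesssim1$. By \eqref{eq:electrickernel}, \eqref{eq:R} and \eqref{eq:cbounds},
\[
1-X^\pm_{\mathrm E}(k)\le\frac B{\hat Q(k)}\lesssim\frac1{c^-(k)}\lesssim|k|+d^{-1}.\qedhere
\]
\end{proof}

\section{Asymptotics of the Casimir pressure}

\begin{proof}[Proof of Theorem~\ref{thm:casimir}]
We show that, for real $d\ge1$ and $L\ge d^2$,
\begin{equation}\label{eq:derivative}
-L^{-2}\partial_d\log Z_L(d)=\frac{\zeta(3)}{8\pi d^3}+O(d^{-4}).
\end{equation}
The theorem follows by integrating over an interval of length one and dividing by $N$.

In \eqref{eq:force} we have
\[
\partial_d\log c^+_d=-\frac m{e^{md}+1},\qquad\partial_d\log c_d^-=\frac m{e^{md}-1},
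\]
where the second expression means $1/d$ at $\xi=0$. Both have modulus at most $d^{-1}e^{-md/2}$.

For non-static modes, $m$ is bounded below by a positive constant depending on $N$. Their total contribution is $O(L^2e^{-cd})$. There are $O(L^2d^{-4})$ static modes with $|k|<d^{-2}$, including $k=0$, and they contribute $O(L^2d^{-5})$ whatever the values of $X\in[0,1]$.

For the other static modes, Propositions~\ref{prop:magnetic} and~\ref{prop:electric} allow us to replace $X_{\mathrm M}^\pm$ by $0$ and $X_{\mathrm E}^\pm$ by $1$. The error is at most a constant times
\[
\sum_kd^{-1}e^{-c|k|d}(|k|+d^{-1})\lesssim L^2d^{-4}.
\]
Adding the two electric modes at each $k$, we obtain
\[
-L^{-2}\partial_d\log Z_L(d)=L^{-2}\sum_k\psi(m(k))+O(d^{-4}),\qquad\psi(s):=\frac s{e^{2sd}-1},\quad\psi(0):=\frac1{2d}.
\]
We have $|\psi'(s)|\lesssim e^{-sd}$. Replacing $m(k)$ by $|k|$ therefore costs $O(d^{-5})$. Replacing the Riemann sum by an integral over $\R^2$ costs $O(L^{-1}d^{-2}+e^{-cd})=O(d^{-4})$. Finally,
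\[
\int_{\R^2}\frac{|k|}{e^{2|k|d}-1}\,\frac{dk}{(2\pi)^2}=\frac1{2\pi}\cdot\frac{2\zeta(3)}{(2d)^3}=\frac{\zeta(3)}{8\pi d^3},
\]
which proves \eqref{eq:derivative}.
\end{proof}

\appendix

\section{Moments of the scalar field}

\begin{lemma}\label{lem:moments}
Assume \eqref{eq:parameters}. For every integer $j\ge0$, the moments $\E_A|\phi_v|^{2j+4}$ are bounded by a constant depending only on $j$ and $M$.
\end{lemma}

\begin{proof}
Let $a=\max_v\E_A|\phi_v|^{2j+4}$, which is finite, and let $v$ attain the maximum. The vector field $\phi_v|\phi_v|^{2j}$ on $\C\simeq\R^2$ has divergence $(2j+2)|\phi_v|^{2j}$. Integration by parts gives
\[
\frac4M\,a\le(2j+2)\E_A|\phi_v|^{2j}+2M\,\E_A|\phi_v|^{2j+2}+M\sum_{v'\sim v}\E_A\bigl[|\phi_v|^{2j+1}|\phi_{v'}|\bigr].
\]
The sum has at most eight terms, counted with multiplicity. By H\"older's inequality,
\[
\frac4M\,a\le(2j+2)\,a^{j/(j+2)}+10M\,a^{(j+1)/(j+2)} .
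\]
Both exponents are less than one, so $a$ is bounded in terms of $j$ and $M$.
\end{proof}

\end{document}
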